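\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Kl}{Kl}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ve}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}

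\begin{document}
\title[The prime geodesic remainder for Hilbert modular varieties]
{The size and the limiting distribution of the remainder in the prime geodesic theorem for Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the remainder in the prime geodesic theorem for the Hilbert modular variety of any totally real field of degree $d\ge2$, for almost every locally symmetric metric. If the main term has size $x^{1+o(1)}$, then the remainder has size $x^{3/4-1/(4d)+o(1)}$ in mean square. Thus square root cancellation fails, and the true exponent for Hilbert modular surfaces is $5/8$. For $d\ge3$ we find the variance explicitly and prove that the normalized remainder has a Gaussian limiting distribution. The results are unconditional. They apply to sums of class numbers of totally indefinite binary quadratic forms.
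\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this article is the remainder term in the prime geodesic theorem for Hilbert modular groups. We begin with the classical case of $\mathrm{PSL}(2,\Z)$. Put
\[
E(x)=\sum_{N(\gamma)\le x}\log N(\gamma_0)-x,
\]
where $\gamma$ runs over hyperbolic conjugacy classes and $\gamma_0$ is the primitive element under $\gamma$. The situation is as follows.
\begin{enumerate}
\item Selberg's trace formula gives $E(x)\ll x^{3/4}$. The exponent was lowered by Iwaniec \cite{Iw1}, Luo--Sarnak \cite{LS}, Soundararajan--Young \cite{SY} and others. It now stands near $0.69$; see Acosta Reche \cite{AR}.
\item In mean square the exponent $7/12+\ve$ is admissible. This is due to Balog, Bir\'o, Harcos and Maga \cite{BBHM}, after work of Cherubini--Guerreiro \cite{CG}.
\item The true exponent is expected to be $1/2$. This is open even in mean square.
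\end{enumerate}
In higher rank, Gon \cite{Gon} constructed Selberg type zeta functions from the hyperbolic-elliptic classes of a Hilbert modular surface, and counted these classes with remainder $O(x^{3/4})$. See also Efrat \cite{Ef} and Kelmer \cite{Ke}. The totally hyperbolic classes lie on flat tori of maximal dimension, and they are counted with the volumes of these tori as weights. Asymptotic formulas for such counts were proved by Deitmar \cite{De} for compact spaces and by Deitmar--Gon--Spilioti \cite{DGS} for $\mathrm{SL}(3,\Z)$. Dang and Li \cite{DL} ordered the classes by length and obtained a power saving for compact spaces. To our knowledge, the true size of the remainder has not been determined for any irreducible lattice of higher rank. We solve this problem for Hilbert modular groups and almost all metrics.

Let $K$ be a totally real field of degree $d\ge2$, with ring of integers $\OO$, and let $\Gamma_K=\mathrm{PSL}(2,\OO)$. The class number of $K$ is arbitrary. The metrics on $\bH^d$ which are invariant under $\mathrm{PSL}(2,\R)^d$ are
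\[
\sum_{i=1}^d a_i\,\frac{dx_i^2+dy_i^2}{y_i^2},\qquad a=(a_1,\dots,a_d)\in\R_{>0}^d .
\]
The volume entropy of such a metric is $h=h(a)=(\sum_i1/a_i)^{1/2}$.

Let $\gamma\in\Gamma_K$ have trace $\pm t$. As in \cite{Gon}, we say that $\gamma$ is \emph{type 1 hyperbolic} if $t^2-4$ is totally positive and is not a square in $K$. Write $|t_i|=2\cosh(u_i/2)$, $u_i>0$, for the conjugates of $t$. The closed geodesics in the class of $\gamma$ have length $\ell_a(\gamma)=(\sum a_iu_i^2)^{1/2}$. The centralizer of $\gamma$ acts on the product of the $d$ axes of $\gamma$ as a lattice of translations. Let $R(\gamma)$ be its covolume, where each axis carries the arc length of curvature $-1$. This weight replaces $\log N(\gamma_0)$.

\begin{definition}[Counting function and remainder]
For $L>0$ put
\[
\Psi_a(L):=\sum_{\ell_a(\gamma)\le L}R(\gamma),\qquad
E_a(L):=\Psi_a(L)-\int_{\substack{u_i>0\\ \sum a_iu_i^2\le L^2}}\prod_{i=1}^d\Bigl(2\sinh\frac{u_i}2\Bigr)^2du .
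\]
The sum is over the type 1 hyperbolic conjugacy classes of $\Gamma_K$.
\end{definition}

Up to normalization, $\Psi_a$ is the counting function of \cite{DL}. The integral has order $L^{(d-1)/2}e^{hL}$. Put
\begin{equation}\label{eq:sigma}
\theta_d:=\frac34-\frac1{4d},\qquad
\sigma_a(L)^2:=\frac{2\,\mathfrak S_K}{\pi^2d\,R_K\,h\sqrt{a_1\cdots a_d}}
\Bigl(\frac{\pi L}{4\theta_dh}\Bigr)^{\frac{d-1}2}e^{2\theta_dhL}.
\end{equation}
Here $R_K$ is the regulator of $K$, and $\mathfrak S_K>0$ is the series of Kloosterman sums in \eqref{eq:series}. In the next two theorems $n$ tends to infinity through the integers.

\begin{theorem}[Theorem \ref{th:size}]\label{th:i1}
Let $d\ge2$. For almost every $a$ and every $\ve>0$,
\[
n^{\frac{d-1}2}e^{2\theta_dhn}\ll\int_n^{n+1}E_a(L)^2\,dL\ll e^{(2\theta_d+\ve)hn}.
\]
\end{theorem}

In terms of $x=e^{hL}$, the remainder is therefore $\Omega(x^{\theta_d})$, and it is $O(x^{\theta_d+\ve})$ for $L$ outside a set of finite measure. For Hilbert modular surfaces the exponent is $\theta_2=5/8$. Note that $\theta_1=1/2$ is the exponent expected for $\mathrm{PSL}(2,\Z)$.

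\begin{theorem}[Theorem \ref{th:clt}]\label{th:i2}
Let $d\ge3$. For almost every $a$ we have $\int_n^{n+1}(E_a/\sigma_a)^2dL\to1$, and for every $y\in\R$
\[
\operatorname{meas}\Bigl\{L\in[n,n+1]\ \Big|\ \frac{E_a(L)}{\sigma_a(L)}\le y\Bigr\}
\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-v^2/2}\,dv .
\]
\end{theorem}

The method does not decide whether a given metric, such as $a=(1,\dots,1)$, lies in the exceptional null set. We also do not obtain a limit law for $d=2$.

We now describe the proof. The classes of trace $t$ have total weight $2\sqrt{D\,\Nm(t^2-4)}\,w(t)$, where $D$ is the discriminant and $w$ is an almost periodic function on $\OO$. Hence $\Psi_a$ is a weighted count of lattice points in a curved domain. The main estimate, Theorem \ref{th:main}, says that the low frequencies of $w$ are much weaker than those of a random sequence. In the coordinates $u_i^2$ the domain is a half-space, and averaging over $a$ is a Radon transform. Together these facts show that, for $d\ge3$, the remainder comes from the frequencies $\xi\in K$ with small norm and small denominator. The units of $K$ produce about $L^{(d-1)/2}$ such frequencies of comparable strength. Their phases turn out to be independent, and this gives the Gaussian law.

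Several ideas are taken from earlier work. The function $w$ is a version of Zagier's $L$-value \cite{Za}, used for prime geodesics in \cite{By,SY}. The balance between Weil's bound and a mean value of symmetric square $L$-functions is that of \cite{Iw1,LS}, and Theorem \ref{th:main} is a $d$-dimensional counterpart of the estimate behind \cite{BBHM}. Lemma \ref{lem:sls} is a form of the large sieve of Deshouillers--Iwaniec \cite{DI}, and its proof is in the spirit of the analytic newvectors of Jana--Nelson \cite{JN}. Mean squares and limit laws for lattice point remainders go back to Kendall \cite{Kd} and Heath-Brown \cite{HB}. A Gaussian law caused by units appears in Levin's work \cite{Le} on lattice points in boxes.

Finally, Theorem \ref{th:forms} restates the results for class numbers of binary quadratic forms over $\OO$, in the manner of Sarnak \cite{Sa} and Gon \cite{Gon}.

\section{The class number formula and the main estimate}

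\subsection{Notation}
Let $\fd$ be the different and $U=\OO^\times$. We embed $K$ in $\R^d$, and write $\Nm x=x_1\cdots x_d$ for every $x\in\R^d$. The same letter denotes the norm of an ideal. We put $e(y)=e^{2\pi iy}$ and $\hat f(x)=\int f(t)e(-x\cdot t)\,dt$. A sum over $(q)$ runs over the nonzero principal ideals of $\OO$. For $q\ne0$, $t\in\OO$ and $k\in\fd^{-1}$ put
\[
\rho_q(t):=\#\{x\bmod q\mid x^2-tx+1\equiv0\},\qquad
\Kl(k;q):=\sum_{x\in(\OO/q)^\times}e\Bigl(\Tr\frac{k(x+x^{-1})}q\Bigr).
\]
For $\xi\in K$ let $\fr=\fr(\xi)=\{x\in\OO\mid x\xi\in\fd^{-1}\}$, and put
\[
c(\xi):=\Nm\fr^{-2}\prod_{\fp\mid\fr}(1-\Nm\fp^{-2})^{-1}
\sum_{x\in(\OO/\fr)^\times}e\bigl(\Tr\xi(x+x^{-1})\bigr).
\]
This number is real and even in $\xi$, and it equals $1$ on $\fd^{-1}$. Weil's bound gives $c(\xi)\ll\Nm\fr^{-3/2+\ve}$. For $\eta\in U$, the value $c(\eta\xi)$ depends only on $\eta\bmod\fr$. Let $\langle c^2\rangle(\xi)$ be the mean of $c(\eta\xi)^2$ over $\eta\in U$, and put
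\begin{equation}\label{eq:series}
\mathfrak S_K:=\sum_{\xi\in K^\times/U}\langle c^2\rangle(\xi)\,|\Nm\xi|^{-1-1/d}.
\end{equation}
The series is majorized by $\sum_\fr\Nm\fr^{-2+1/d+\ve}$, which converges since $d\ge2$.

Throughout, $V$ is a large parameter and $Z=V^{\ve_0}$, where $\ve_0>0$ is fixed and as small as we please. A quantity is \emph{negligible} if it is $O(V^{-A})$ for every $A$. We write $f\lle g$ if $|f|\ll Z^Cg$ up to a negligible term, with $C$ independent of $\ve_0$. The letter $B$ denotes a fixed large constant.

\subsection{The class number formula}
Fix a smooth function $\omega\ge0$ supported in $[1,2]$ with $\int\omega(y)\,dy/y=1$, and let $\tilde\omega$ be its Mellin transform. Put
\[
w_Q(t):=C_K\sum_{(q)}\omega\Bigl(\frac{|\Nm q|}Q\Bigr)\frac{\rho_q(t)}{|\Nm q|},\qquad
C_K:=\frac{\zeta_K(2)\sqrt D}{2^{d-1}R_K}.
\]
If $t^2-4$ is not a square, let $w(t)$ be $C_K$ times the residue of $\sum_{(q)}\rho_q(t)|\Nm q|^{-s}$ at $s=1$.

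\begin{lemma}\label{lem:w}
We have $w_Q(t)\ll\log^4(2+Q)$ uniformly in $t\in\OO$. There is $0<\delta_0<1/4$ such that, if $t^2-4$ is not a square and $Q\ge1$,
\[
w_Q(t)-w(t)\ll Q^{-1/2+\ve}\,|\Nm(t^2-4)|^{1/4-\delta_0}.
\]
\end{lemma}
\begin{proof}
The function $\rho$ extends multiplicatively to all ideals. Two roots $x,x'$ satisfy $(x-x')(x+x'-t)\equiv0$, so $\rho_{\fp^j}(t)\le2\Nm\fp^{\lfloor j/2\rfloor}$. This gives the first claim.

Let $\chi_t$ be the character of $K(\sqrt{t^2-4})/K$. If $\fp\nmid t^2-4$ and $j\ge1$, then $\rho_{\fp^j}(t)=1+\chi_t(\fp)$. We detect principal ideals by the characters $\vartheta$ of the class group. The Dirichlet series twisted by $\vartheta$ equals $L(s,\vartheta)L(s,\vartheta\chi_t)/L(2s,\vartheta^2)$ times factors at the primes dividing $t^2-4$. Each of these factors is $O_\ve(1)$ for $\RE s\ge1/2+\ve$. Michel and Venkatesh \cite[Theorem 1.1]{MV} proved that a unitary Hecke character of $K$ with analytic conductor $\mathcal C$ has $L(1/2,\cdot)\ll\mathcal C^{1/4-\delta}$ for some fixed $\delta>0$. Now apply Mellin inversion and move the contour to $\RE s=1/2+\ve$.
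\end{proof}

\begin{proposition}\label{prop:cnf}
Let $t^2-4$ be totally positive and not a square. The sum of $R(\gamma)$ over the conjugacy classes of $\mathrm{SL}(2,\OO)$ with trace $t$ equals $2\sqrt{D\,\Nm(t^2-4)}\,w(t)$.
\end{proposition}
\begin{proof}
We count the matrices of trace $t$ whose lower left entry $q$ has $|\Nm q|\le Q$, modulo conjugation by the upper triangular subgroup. Since $[U:U^2]=2^d$, their number is $2^d\sum_{(q),\,|\Nm q|\le Q}\rho_q(t)$.

We count again, one conjugacy class at a time; there are finitely many classes. If $g$ has first column $v$, the lower left entry of $g^{-1}\gamma g$ is $\det(v,\gamma v)$. This is a quadratic form in $v$ of discriminant $t^2-4$. So the class of $\gamma$ contributes the number of unimodular $v\in\OO^2$ with $|\Nm\det(v,\gamma v)|\le Q$, modulo $U$ and the centralizer of $\gamma$.

At each real place write the form as a product $pp'$ of linear forms, and put $|p|=e^{s+u/2}$, $|p'|=e^{s-u/2}$. In each of the four quadrants $dv=(t_i^2-4)^{-1/2}e^{2s}\,ds\,du$. The units translate $s\in\R^d$, the centralizer translates $u\in\R^d$, and $-1$ only permutes the quadrants. Thus a fundamental domain has volume
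\[
\frac{4^d}2\cdot R(\gamma)\cdot\frac{R_KQ}2\cdot\Nm(t^2-4)^{-1/2}.
\]
It is a dilate of a fixed bounded Jordan measurable set, and unimodular vectors have density $1/(D\zeta_K(2))$. Comparing the two counts as $Q\to\infty$ gives the formula.
\end{proof}

\subsection{Fourier expansion of the weights}

\begin{lemma}\label{lem:fourier}
We have $w_Q(t)=\sum_{\xi\in K/\fd^{-1}}c_Q(\xi)e(-\Tr\xi t)$, where
\begin{equation}\label{eq:cQ}
c_Q(\xi)=C_K\sum_{(q)\subset\fr(\xi)}\omega\Bigl(\frac{|\Nm q|}Q\Bigr)\frac{\Kl(q\xi;q)}{|\Nm q|^2}.
\end{equation}
This vanishes for $\Nm\fr>2Q$. Moreover $c_Q(\xi)\ll\Nm\fr^{-3/2+\ve}$ and $c_Q(\xi)-c(\xi)\ll\Nm\fr^{-1+\ve}Q^{-1/2}$.
\end{lemma}
\begin{proof}
Detecting the congruence $x+x^{-1}\equiv t$ by additive characters gives \eqref{eq:cQ}. With Euler's function $\varphi$, the sum $\Kl(q\xi;q)$ is $\varphi(q)/\varphi(\fr)$ times the exponential sum in $c(\xi)$. This gives the first bound. For the second we use
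\[
\sum_{\mathfrak q\subset\fr}\frac{\vartheta(\mathfrak q)\varphi(\mathfrak q)}{\Nm\mathfrak q^{2+s}}
=\frac{\vartheta(\fr)\varphi(\fr)}{\Nm\fr^{2+s}}\,L(1+s,\vartheta)\prod_{\fp\nmid\fr}\Bigl(1-\frac{\vartheta(\fp)}{\Nm\fp^{2+s}}\Bigr)
\]
and move the contour to $\RE s=-1/2$. The pole at $s=0$ contributes $c(\xi)$.
\end{proof}

We use the additive large sieve in the following standard form. Suppose that a set $\Lambda\subset\R^d$ has at most $M$ points in each translate of $\prod[0,1/X_i]$, and that $f$ is supported in $\prod[-X_i,X_i]$. Then
\begin{equation}\label{eq:ls}
\sum_{\xi\in\Lambda}|\hat f(\xi)|^2\ll M\,\Nm X\,\|f\|_2^2 .
\end{equation}
Distinct $\xi,\xi'\in K$ with $\Nm\fr\le P$ satisfy $|\Nm(\xi-\xi')|\gg P^{-2}$. For the set of these $\xi$ we may therefore take $M\,\Nm X\ll\Nm X+P^2$.

From now on $Q_1:=V^{10}$.

\begin{lemma}\label{lem:tail}
Let $X_i\ge1$, $\Nm X\le V^2$ and $1\le Q\le(\Nm X)^{\delta_0}$. Then
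\[
\sum_{t\in\OO,\ |t_i|\le X_i}|w_{Q_1}(t)-w_Q(t)|^2\lle\Nm X/Q .
\]
\end{lemma}
\begin{proof}
Put $Q'=(\Nm X)^{1-\delta_0}$. If $t^2-4$ is a square, then $t=\eta+\eta^{-1}$ with $\eta\in U$, and there are $\lle1$ such $t$. For all other $t$, Lemma \ref{lem:w} gives $w_{Q_1}(t)-w_{Q'}(t)\lle(\Nm X)^{-\delta_0}$.

Next expand $w_{Q'}-w_Q$ by Lemma \ref{lem:fourier}, and split dyadically according to $\Nm\fr\asymp P\ll Q'$. By the dual of \eqref{eq:ls}, such a piece has square sum
\[
\lle(\Nm X+P^2)\min(P^{-1},Q^{-1})\ll\Nm X/Q+Q'\ll\Nm X/Q.\qedhere
\]
\end{proof}

\subsection{The main estimate}
Fix a smooth even dyadic partition of unity $1=\sum\chi_X$ on $\R$, indexed by $X=16,32,\dots$. The function $\chi_{16}$ is supported in $|t|\le16$, and the others in $X/4\le|t|\le X$. Fix also a smooth $\psi\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\psi(2^jx)=1$ for $x>0$. For vectors $X,H$ of powers of $2$, and a function $W$ on $\R^d$, put
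\[
\chi_X(t)=\prod\chi_{X_i}(t_i),\qquad\psi_H(x)=\prod\psi(H_i|x_i|),\qquad\widehat{W_H}=\psi_H\widehat W .
\]
We also put $T_i:=\max(1,X_i/H_i)$ and
\[
\cE:=\prod_{i:\ \min(X_i,T_i)\le Z}\max(1,H_i)^{4/9}.
\]
By Poisson summation,
\begin{equation}\label{eq:S}
\cS_Q(W_H):=\sqrt D\sum_{t\in\OO}w_Q(t)W_H(t)=\sum_{\xi\in K}c_Q(\xi)\widehat{W_H}(\xi).
\end{equation}
We abbreviate $\cS=\cS_{Q_1}$, and write $y_+=\max(y,0)$.

\begin{theorem}[Main estimate]\label{th:main}
Let $\Nm X\ll V$ and $V^{-B}\le H_i\le V^B$. Let $W$ be even in each variable, bounded by $V^B$, and supported in the support of $\chi_X$.
\begin{enumerate}
\item We have $|\cS(W_H)|^2\lle\Nm T\,(1+\Nm H)\,\|W_H\|_2^2$.
\item If $\Nm H\ge1$, then $|\cS(W_H)|^2\lle\cE\,\Nm T\,(\Nm H)^{-1/2}\,\|W_H\|_2^2$.
\item If $W(t)=\prod f_i(t_i)(t_i^2-4)_+^{1/2}$ with $f_i^{(j)}\ll_j(Z^3/X_i)^j$ for all $j\ge0$, then $|\cS(W_H)|^2\lle(\Nm X)^{22/9}$.
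\end{enumerate}
\end{theorem}

The proof occupies the next section.

\section{Proof of the main estimate}

\subsection{The trivial bound and the small moduli}
The function $W_H$ is negligible, and decays rapidly, outside the box $|t_i|\le ZH_iT_i$. This box contains $\lle\Nm H\,\Nm T$ points of $\OO$. Applying \eqref{eq:ls} to $\widehat{W_H}$ gives
\begin{equation}\label{eq:sample}
\sum_{t\in\OO}|W_H(t)|^2\ll(1+1/\Nm H)\,\|W_H\|_2^2 .
\end{equation}
Since $w_{Q_1}\lle1$, part (1) follows from the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:small}
There is $c_0>0$ such that $\cS_Q(W_H)=0$ for $Q\le c_0\Nm H$. For all $Q\le Q_1$,
\[
|\cS_Q(W_H)|^2\lle\frac{\Nm T+Q}{\Nm H}\,\|W_H\|_2^2 .
\]
\end{lemma}
\begin{proof}
A nonzero term in \eqref{eq:S} has $|\Nm\xi|\asymp1/\Nm H$, so $\Nm H\ll\Nm\fr\le2Q$. This proves the first claim. There are $O(P^2/\Nm H)$ terms with $\Nm\fr\asymp P$, and for them $\sum|c_Q(\xi)|^2\lle(P\,\Nm H)^{-1}$. By \eqref{eq:ls} they also satisfy $\sum|\widehat{W_H}(\xi)|^2\lle(\Nm H\,\Nm T+P^2)\|W_H\|_2^2$. Apply Cauchy--Schwarz and sum over dyadic $P$.
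\end{proof}

\subsection{The Kuznetsov formula}
Let $G=\mathrm{PGL}(2)$, let $\mathbf N$ be its upper unipotent subgroup, and write $[y]=\operatorname{diag}(y,1)$. Only finitely many classes in $K^\times/K^{\times2}$ have even valuation at all primes. Choose a finite set $\Sigma$ of primes such that each nontrivial one is a non-square at some prime of $\Sigma$. Let $\mathcal U\subset G(\hat\OO)$ consist of the elements whose determinant is a square at every prime of $\Sigma$. Then $G(K)\cap\mathcal U=\Gamma_K$, so $\Gamma_K\backslash G(\R)^d$ is open and closed in $G(K)\backslash G(\A)/\mathcal U$.

Let $\Pi$ be the set of cuspidal and unitary Eisenstein representations of $G(\A)$ with a $\mathcal U$-fixed vector. For $\pi\in\Pi$ we have $\pi_\fp=\chi_\fp\otimes\pi_\fp^0$, where $\pi^0_\fp$ is unramified, $\chi_\fp^2=1$, and $\chi_\fp=1$ for $\fp\notin\Sigma$. The fixed space of $\mathcal U_\fp$ is a line. There are finitely many possibilities for $\chi_\pi=\prod\chi_\fp$. Let $\lambda_\pi(\fa)\in\R$ be the Hecke eigenvalues formed from the $\pi_\fp^0$. For a class group character $\vartheta$,
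\begin{equation}\label{eq:rs}
\sum_\fa\frac{\vartheta(\fa)\lambda_\pi(\fa)^2}{\Nm\fa^s}
=L(s,\vartheta)\sum_\fa\frac{\vartheta(\fa)\lambda_\pi(\fa^2)}{\Nm\fa^s}
=\frac{L(s,\vartheta)L(s,\Ad\pi\otimes\vartheta)}{L(2s,\vartheta^2)}.
\end{equation}

Write the Casimir eigenvalue of $\pi$ at the $i$-th real place as $1/4-\nu_i^2$. Then $\nu_i\in i\R_{\ge0}$ (principal series), or $\nu_i=(k-1)/2$ with $k\ge2$ even (discrete series), or $0<\nu_i\le1/9$ (complementary series). The last bound is due to Kim and Shahidi \cite{KS}.

For cuspidal $\pi$, the Whittaker function of a $\mathcal U$-fixed vector $v$ has the form
\begin{equation}\label{eq:whit}
[y]\,g_\infty\longmapsto\varrho_\pi\,\chi_\pi(y)|y|^{1/2}\lambda_\pi(y\fd)\,\mathcal W_v(g_\infty)\qquad(y\in\A_f^\times).
\end{equation}
We normalize $\mathcal W_v$ by $\|v\|^2=\int|\mathcal W_v([y])|^2d^\times y$, where $y$ runs over $(\R^\times)^d$. We give $\pi$ the mass $m(\pi)=|\varrho_\pi|^2$. The same normalization defines $dm$ on the Eisenstein representations $\mu\boxplus\mu^{-1}$. There $\mu^2$ is unramified, and
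\begin{equation}\label{eq:eis}
dm\ll|L(1,\mu^2)|^{-2}d\mu\ll\prod(1+|\nu_i|)^\ve\,d\mu .
\end{equation}
The characters $\mu$ with $\nu$ in a unit box have measure $O(1)$.

For $\phi\in C_c^\infty(\R_{>0}^d)$ put
\[
\check\phi(\nu):=\int\phi(x)\prod_i\mathcal B_{\nu_i}(x_i)\frac{dx}{\Nm x},\qquad
\mathcal B_\nu(x):=\frac{J_{-2\nu}(4\pi x)-J_{2\nu}(4\pi x)}{\sin\pi\nu}.
\]
We use the Kuznetsov formula for $\mathrm{SL}(2,\OO)$ with all weights, due to Bruggeman, Miatello and Pacharoni \cite{BMP}; see also \cite{BM}. In the above normalization it says that, for $0\ne k\in\fd^{-1}$,
\begin{equation}\label{eq:kuz}
\sum_{0\ne q\in\OO}\frac{\Kl(k;q)}{|\Nm q|}\,\phi\bigl((|k_i/q_i|)_i\bigr)=C\int_\Pi\lambda_\pi(k\fd)^2\,\check\phi(\nu_\pi)\,dm(\pi),
\end{equation}
where $C$ depends only on $K$ and the Haar measures. We shall only use the absolute value of the integrand.

\subsection{Spectral mean values}
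For $P_i\ge1$, let $\Pi_0(P)$ be the set of cuspidal $\pi\in\Pi$ with $|\nu_i|\le P_i$ for all $i$.

\begin{lemma}\label{lem:sls}
For all complex numbers $b_\fa$,
\begin{equation}\label{eq:sls}
\sum_{\pi\in\Pi_0(P)}m(\pi)\Bigl|\sum_{\Nm\fa\le(\Nm P)^2}b_\fa\lambda_\pi(\fa)\Bigr|^2\ll(\Nm P)^2\sum|b_\fa|^2 .
\end{equation}
Moreover, for every spectral parameter $\nu^0$,
\begin{equation}\label{eq:weyl}
m\{\pi\in\Pi\mid|\nu_i-\nu_i^0|\le1\text{ for all }i\}\ll\prod(1+|\nu_i^0|).
\end{equation}
\end{lemma}
\begin{proof}
The height of an element with Iwasawa decomposition $\mathbf n[y]\mathbf k$ is $|y|$. Consider the following classes of generic unitary representations of $G(\R)$, each with a number $Y$. Here $C$ is a large constant.
\begin{enumerate}
\item[(a)] $|\nu|\le P$, with $Y=CP^2$.
\item[(b)] $|\nu-ir|\le1$ for a given real $r$, with $Y=C(1+|r|)$.
\item[(c)] The discrete series of a given weight $k\ge400$, with $Y=k/50$.
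\end{enumerate}
We claim that for each class there is a unit vector $f\in L^2(\mathbf N(\R)\backslash G(\R),e)$, supported at height $\ge Y/2$, such that every representation in the class has a unit vector $v$ with $|\langle f,\mathcal W_v\rangle|^2\gg1/Y$.

In case (c) take the lowest weight vector. Its Kirillov function is a multiple of $y^{k/2}e^{-2\pi y}$, which is concentrated near $y=k/(4\pi)$. Let $f$ be the normalized restriction of $\mathcal W_v$ to height $\ge Y/2$.

In cases (a) and (b) take the Kirillov function $v(y)=v_0(y/Y)y^{ir}$. Here $v_0\in C_c^\infty(1,2)$ is fixed, and $r=0$ in case (a). The generator of the lower unipotent group $\mathbf n^-(x)$ acts in the Kirillov model by
\[
\frac1{2\pi iy}\Bigl(\nu^2-\bigl(y\tfrac d{dy}-\tfrac12\bigr)^2\Bigr).
\]
It sends $v$ to a vector of norm $\ll(|\nu^2+r^2|+|r|+1)/Y\ll1/C$. Hence $\|\mathbf n^-(x)v-v\|\ll1/C$ for $0\le x\le1$. The invariant measure in the coordinates $[y]\mathbf n^-(x)$ is $y^{-2}dy\,dx$. So we may take $f([y]\mathbf n^-(x))$ to be a constant multiple of $Y^{1/2}v(y)\mathbf 1_{[0,1]}(x)$. This proves the claim.

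Now choose a class at each real place, and let $f_\infty$ be the product of the functions $f$. For $\Nm\fa<\prod(Y_i/2)$ choose $y_\fa\in\A_f^\times$ with $y_\fa\fd=\fa$. Let $f_\fa$ be the function on $G(\A)$ which transforms on the left by the standard character of $\mathbf N(\A)$, is right $\mathcal U$-invariant, is supported on $\mathbf N(\A)[y_\fa]\,\mathcal U\,G(\R)^d$, and satisfies $f_\fa([y_\fa]g_\infty)=|y_\fa|^{1/2}f_\infty(g_\infty)$. These functions have disjoint supports and the same norm $\asymp1$.

The Poincar\'e series $\sum_{\gamma\in\mathbf N(K)\backslash G(K)}f_\fa(\gamma g)$ have the same inner products as the $f_\fa$. Indeed, the supports lie at height $>1$, so the big Bruhat cell does not contribute. The terms $\gamma=[\alpha]$ with $\alpha\ne1$ vanish after integration over $\mathbf N(K)\backslash\mathbf N(\A)$. By \eqref{eq:whit}, the inner product of the $\fa$-th series with $v\in\pi$ is a fixed constant times
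\[
\overline{\varrho_\pi}\,\chi_\pi(y_\fa)\lambda_\pi(\fa)\langle f_\infty,\mathcal W_v\rangle .
\]
We apply Bessel's inequality separately for each value of $\chi_\pi$. This gives
\[
\sum_\pi m(\pi)\Bigl|\sum_\fa b_\fa\lambda_\pi(\fa)\Bigr|^2\ll\Nm Y\sum_\fa|b_\fa|^2,
\]
where $\pi$ runs over the cuspidal representations in the chosen classes. Class (a) gives \eqref{eq:sls}. The single ideal $\fa=\OO$ gives the cuspidal part of \eqref{eq:weyl}. The Eisenstein part follows from \eqref{eq:eis}.
\end{proof}

Put
\[
\mathcal Z_\pi(s):=\sum_{k\in(\fd^{-1}\setminus0)/U}\lambda_\pi(k\fd)^2|\Nm k|^{-s}.
\]
This is $D^s$ times a linear combination of the series \eqref{eq:rs}. For cuspidal $\pi$, Rankin--Selberg theory shows that its only singularity in $\RE s\ge1/2$ is at most a simple pole at $s=1$.

\begin{lemma}\label{lem:lind}
For $\RE s=1/2$ we have
$\sum_{\pi\in\Pi_0(P)}m(\pi)|\mathcal Z_\pi(s)|^2\ll(\Nm P)^{2+\ve}|s|^C$.
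\end{lemma}
\begin{proof}
The factor $L(s,\vartheta)/L(2s,\vartheta^2)$ is $\ll|s|^C$. By Gelbart--Jacquet \cite{GJ}, $L(s,\Ad\pi\otimes\vartheta)$ has the standard functional equation. It is unramified at all primes, and its analytic conductor is $\ll(\Nm P)^2|s|^{3d}$. We use the approximate functional equation \cite[Theorem 5.3]{IK}, with an auxiliary function vanishing at the possible poles. Let $M=(\Nm P)^{1+\ve}(1+|s|)^{2d}$. The result is
\[
L(s,\Ad\pi\otimes\vartheta)\ll1+M^\ve\int_{|y|\le M^\ve}
\Bigl|\sum_{\Nm(\fa\mathfrak b^2)\le M}\frac{\lambda_\pi(\fa^2)\vartheta(\fa\mathfrak b^2)}{\Nm(\fa\mathfrak b^2)^{s+\ve+iy}}\Bigr|\,dy .
\]
The coefficient of $\lambda_\pi(\fa^2)$ does not depend on $\pi$ and is $\ll\Nm\fa^{-1/2}$. Enlarge the $P_i$ until $\Nm P=M$, and apply \eqref{eq:sls}.
\end{proof}

\subsection{The large moduli}
For $x\in\R_{>0}^d$ put $\phi_s(x):=(\Nm x)^{1+s}\widehat{W_H}(x)$. In the next lemma and the paragraph after it, $|\RE s|\le1$ and $|\IM s|\le Z^{1/2}$.

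\begin{lemma}\label{lem:bessel}
We have $\int_\Pi|\check\phi_s(\nu_\pi)|^2dm\lle\cE\,(\Nm H)^{-1-2\RE s}\,\|W_H\|_2^2$.
\end{lemma}
\begin{proof}
The squared norm of $\phi_s$ in $L^2(dx/\Nm x)$ is $\asymp(\Nm H)^{-1-2\RE s}\|W_H\|_2^2$. By \eqref{eq:weyl}, it suffices to sum $\prod(1+|\nu_i|)\sup|\check\phi_s|^2$ over unit boxes of spectral parameters. We apply the following inequalities one variable at a time. In them $\phi$ is supported in $x\asymp1/H_i$, and $\|\phi\|$ is its norm in $L^2(dx/x)$.

$\bullet$ Discrete series: The Plancherel formula for the Bessel transform \cite[Appendix B.5]{Iw2} gives
\[
\int_0^\infty|\check\phi(ir)|^2r\tanh(\pi r)\,dr+\sum_{k\text{ even}}(k-1)\bigl|\check\phi(\tfrac{k-1}2)\bigr|^2\ll\|\phi\|^2 .
\]
This contains the required bound.

$\bullet$ Principal series: Since $\mathcal B_{ir}(x)\ll1+|\log x|$, the same formula gives $\int|\check\phi(ir)|^2(1+|r|)\,dr\lle\|\phi\|^2$. By the Mehler--Sonine integral,
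\[
\check\phi(ir)=\frac4\pi\int_0^\infty g(2\cosh v)\cos(2rv)\,dv,\qquad g(t)=\int\phi(x)\cos(2\pi xt)\frac{dx}x .
\]
For our $\phi_s$, the function $g$ is negligible and decays rapidly for $t>V^{B+2}$. So, up to a negligible error, $\check\phi(ir)$ has exponential type $O(\log V)$ in $r$. It is then reproduced by convolution with a Schwartz kernel of width $1/\log V$. Hence the integral over $r$ may be replaced by the sum of the suprema over unit intervals, at the cost of a factor $\log V$.

$\bullet$ Complementary series: Here $\mathcal B_\nu(x)\lle\max(1,H_i)^{2/9}$, so $|\check\phi(\nu)|^2\lle\max(1,H_i)^{4/9}\|\phi\|^2$. Suppose that $\min(X_i,T_i)>Z$. Then $|t_i|\ge X_i/4$ on the support of $W$. Each integration by parts in $\int x^s\psi(H_ix)\mathcal B_\nu(x)e(-xt_i)\,dx$ gains a factor $(1+|s|)/T_i+1/X_i\ll Z^{-1/2}$. So these terms are negligible.
\end{proof}

Let $\mathcal D=(x\frac d{dx})^2+(4\pi x)^2$. This operator is symmetric for $dx/x$, and $\mathcal D\mathcal B_\nu=4\nu^2\mathcal B_\nu$. We call $P\in[1,V^{B+2}]^d$ a \emph{spectral range} if
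\[
\mathcal D_i^j\phi_s\ll_jV^C(Z^CP_i)^{2j}\qquad\text{for all $i$ and $j$},
\]
with $C$ independent of $j$. In that case $\check\phi_s(\nu)$ is negligible and decays rapidly unless $|\nu_i|\lle P_i$ for all $i$. The vector $T$ is always a spectral range, because $x_i\ll T_i$ and $\partial_i^j\widehat W\ll V^CX_i^j$.

\begin{proposition}\label{prop:large}
If $P$ is a spectral range and $V^{-C}\le Q\le Q_1$, then
\[
|\cS(W_H)-\cS_Q(W_H)|^2\lle\cE\Bigl(\frac{(\Nm P)^2}Q+\frac{\Nm P}{\Nm H}\Bigr)\|W_H\|_2^2 .
\]
\end{proposition}
\begin{proof}
Insert \eqref{eq:cQ} into \eqref{eq:S} and write $\xi=k/q$. We get a sum over pairs $(k,q)$ modulo simultaneous multiplication by units. So we may take $k$ modulo $U$ and let $q$ run over all nonzero integers. Apply Mellin inversion to $\omega$, and then \eqref{eq:kuz}. This gives
\[
\cS(W_H)-\cS_Q(W_H)=\frac{CC_K}{2\pi i}\int_{\RE s=2}\tilde\omega(s)(Q_1^s-Q^s)\int_\Pi\mathcal Z_\pi(1+s)\check\phi_s(\nu_\pi)\,dm\,ds .
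\]
On each of the lines used below, the part $|\IM s|>Z^{1/2}$ is negligible by the decay of $\tilde\omega$.

$\bullet$ Cuspidal part: Move the contour to $\RE s=-1/2$. The pole at $s=0$ is cancelled by $Q_1^s-Q^s$. By Cauchy--Schwarz and Lemmas \ref{lem:lind} and \ref{lem:bessel}, the result is $\lle Q^{-1/2}\,\Nm P\,\cE^{1/2}\|W_H\|_2$.

$\bullet$ Eisenstein part: Move the contour to $\RE s=1/\log V$. There $\mathcal Z_\pi(1+s)\lle1$, since $\lambda_\pi$ is bounded by the divisor function. By \eqref{eq:eis} the relevant representations have total mass $\lle\Nm P$. Lemma \ref{lem:bessel} gives the bound $(\cE\,\Nm P/\Nm H)^{1/2}\|W_H\|_2$.
\end{proof}

\subsection{Completion of the proof}
For part (2) put $Q=\Nm T\,(\Nm H)^{1/2}$. If $Q\le Q_1$, combine Lemma \ref{lem:small} with Proposition \ref{prop:large} for $P=T$. If $Q>Q_1$, Lemma \ref{lem:small} for $Q_1$ is enough.

For part (3) take $Q=\min(Q_1,c_0\Nm H)$, so that $\cS_Q(W_H)=0$. Write $W=\prod W_i$. Then
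\begin{equation}\label{eq:prod}
|\cS(W_H)|^2\lle\prod_i\max(1,H_i)^{4/9}\,P_i^2\,H_i^{-1}\,\|(W_i)_{H_i}\|_2^2 .
\end{equation}

Suppose first that $X_i=16$ and $H_i<1$. The only singularities of $W_i$ are the square roots at $t=\pm2$. Hence for $x\ge1/2$
\[
\widehat{W_i}(x)=\sum_\pm e(\pm2x)g_\pm(x),\qquad g_\pm^{(j)}(x)\ll_jZ^{C(j+1)}x^{-3/2-j}.
\]
In particular $\|(W_i)_{H_i}\|_2^2\lle H_i^2$. We have the identity
\[
\mathcal D\bigl(e(\pm2x)g\bigr)=e(\pm2x)\Bigl(\bigl(x\tfrac d{dx}\bigr)^2g\pm4\pi ix(2xg'+g)\Bigr).
\]
It shows that we may take $P_i=H_i^{-1/2}$. So the $i$-th factor in \eqref{eq:prod} is $\lle1$.

In all other cases take $P_i=T_i$. If $X_i>16$, then $W_i$ is smooth, and $(W_i)_{H_i}$ is negligible unless $T_i\le Z^4$. If $X_i=16$ and $H_i\ge1$, then $T_i\le16$. Thus $P_i\lle1$ and $X_i\lle H_i$. Since $\|(W_i)_{H_i}\|_2^2\ll X_i^4/H_i$, the $i$-th factor is $\lle X_i^4H_i^{-14/9}\lle X_i^{22/9}$. This proves Theorem \ref{th:main}.

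\section{The remainder on average over the metric}

\subsection{Decomposition of the remainder}
We restrict $a$ to a fixed compact box in $\R_{>0}^d$, on which implied constants may depend. For each large integer $n$ we cover this box by $O(n^d)$ sets
\[
\mathcal A=\{a\mid|a_i/a_i^0-1|\le1/n\text{ for all }i\}.
\]
Fix one of them and put
\[
\cP=\mathcal A\times[n,n+1],\qquad V=e^{h(a^0)n/2},\qquad\beta=4\theta_d=3-1/d .
\]
On $\cP$ we have $e^{hL/2}\asymp V$ and $\sigma_a(L)^2\asymp n^{(d-1)/2}V^\beta$. Let $\|\cdot\|_\cP$ be the norm of $L^2(\cP)$.

Define $z(t)$ by $|t|=2\cosh(\sqrt z/2)$. This function extends analytically to $|t|>1$, with nonvanishing derivative. We apply it to vectors coordinatewise. Put
\[
W_{a,L}(t):=\mathbf 1\{a\cdot z(t)\le L^2\}\prod(t_i^2-4)_+^{1/2}.
\]
On its support $|\Nm t|\ll V$. Each class counted in $\Psi_a$ lifts to two classes of $\mathrm{SL}(2,\OO)$, with opposite traces. By Proposition \ref{prop:cnf},
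\[
E_a(L)=\sqrt D\sum_{t^2-4\ne\square}w(t)W_{a,L}(t)-\int_{\R^d}W_{a,L}(t)\,dt .
\]
Only $O(n^{d-1})$ traces in the support have $t^2-4$ a square. So Lemmas \ref{lem:w} and \ref{lem:fourier} give
\begin{equation}\label{eq:E}
E_a(L)=\sqrt D\sum_{t\in\OO}w_{Q_1}(t)W_{a,L}(t)-c_{Q_1}(0)\widehat{W_{a,L}}(0)+O(ZV).
\end{equation}
Put $E_{X,H}(a,L):=\cS\bigl((\chi_XW_{a,L})_H\bigr)$.

\begin{proposition}\label{prop:ms}
If $B$ is large enough, then $\|E-\sum E_{X,H}\|_\cP\lle V$. The sum is over the $O(n^{2d})$ pairs with $\Nm X\ll V$ and $V^{-B}\le H_i\le V^B$. For each pair,
\[
\|E_{X,H}\|_\cP^2\lle(\Nm X)^{22/9}+(\Nm X)^\beta\min\bigl((\Nm H)^{1/d},(\Nm H)^{1/d-1/2}\bigr).
\]
In particular $\|E\|_\cP^2\lle V^\beta$.
\end{proposition}
\begin{proof}
We argue by duality. Let $\|b\|_\cP=1$. Then $\int_\cP b\,E_{X,H}=\cS(W_H)$, where
\[
W(t)=\chi_X(t)\,\Phi(z(t))\prod(t_i^2-4)_+^{1/2},\qquad\Phi(z)=\int_{\mathcal A}G(a,a\cdot z)\,da .
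\]
Here $G(a,y)=\int_{L^2\ge y}b(a,L)\,dL$ for $y\ge0$, and we cut this function off smoothly on $-1\le y\le0$. Both $G$ and $\partial_yG$ have $L^2$-norm $\lle1$. Taking the Fourier transform in $y$, we get
\begin{equation}\label{eq:G}
\Phi(z)=\iint\hat G(a,r)e(r\,a\cdot z)\,dr\,da,\qquad\iint|\hat G|^2(1+r^2)\,dr\,da\lle1 .
\end{equation}
In particular $\iint|\hat G|\lle1$. Write $\Phi=\Phi^0+\Phi^1$ according as $|r|\le Z^2$ or $|r|>Z^2$, and $W=W^0+W^1$ accordingly.

$\bullet$ Low frequencies: $W^0$ is a superposition, of total mass $\lle1$, of functions as in Theorem \ref{th:main}(3). Hence $|\cS(W^0_H)|^2\lle(\Nm X)^{22/9}$.

$\bullet$ High frequencies: We have $\widehat{\Phi^1}(\zeta)=\int_{|r|>Z^2}|r|^{-d}\hat G(\zeta/r,r)\,dr$, and only $|r|\asymp|\zeta|$ contributes. By Cauchy--Schwarz and the substitution $\zeta=ra$,
\[
\int|\widehat{\Phi^1}(\zeta)|^2|\zeta|^{d+1}d\zeta\ll\iint|\hat G(a,r)|^2r^2\,dr\,da\lle1 .
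\]
Put $\kappa=(d+1)/(2d)$, so that $1/2<\kappa<1$. It follows that $\Phi^1$ has norm $\lle1$ in the $d$-th tensor power of the Sobolev space $\mathcal H^\kappa(\R)$. The operator
\[
f\longmapsto\chi_{X_i}(X_it)\,(t^2-4/X_i^2)_+^{1/2}\,f(z(X_it))
\]
has norm $\lle1$ on $\mathcal H^\kappa(\R)$. For $X_i>16$ this follows by interpolation between $L^2$ and $\mathcal H^1$. For $X_i=16$ we use in addition that $\mathcal H^\kappa$ is an algebra which locally contains $t_+^{1/2}$. The image consists of functions supported in $[-1,1]$, so their Fourier transforms are also bounded by their $L^2$-norms. Put $\tau=\prod\min(1,X_i/H_i)$. Taking tensor products and undoing the scaling, we obtain
\begin{equation}\label{eq:W1}
\|W_H^1\|_2^2\lle(\Nm X)^3\,\tau\,(\Nm T)^{-1-1/d}
=\tau^{1+1/d}\,\frac{(\Nm X)^\beta(\Nm H)^{1/d}}{\Nm T}.
\end{equation}
The equality comes from $\Nm X=\tau\,\Nm H\,\Nm T$.

If $X_i>16$, then $|z'(t_i)|\gg1/X_i$ on the support of $\chi_X$. Integration by parts in $t_i$ shows:
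\begin{equation}\label{eq:nonstat}
\text{the part $|r|\ge ZT_i$ of \eqref{eq:G} contributes negligibly to $W_H$.}
\end{equation}
So for $W^1$ we may assume that $T_i>Z$ whenever $X_i>16$. Then all places occurring in $\cE$ have $X_i\le Z$, and $\cE\lle\tau^{-4/9}$. We insert \eqref{eq:W1} into Theorem \ref{th:main}(1) if $\Nm H\le1$, and into Theorem \ref{th:main}(2) otherwise. This gives the bound for $E_{X,H}$.

It remains to prove the first claim. The function $W$ is supported in $|t_i|\ll V$, and its norm in the tensor power of $\mathcal H^\kappa$ is $\ll V^C$. Since $\kappa>1/2$, it is continuous. By \eqref{eq:ls} and Cauchy--Schwarz, the series $\sum c_{Q_1}(\xi)\widehat W(\xi)$ converges absolutely, and the terms with $\max|\xi_i|>V^{B'}$ contribute $O(1)$ when $B'$ is large. The remaining $\xi\ne0$ have $|\Nm\xi|\gg1/Q_1$, so their coordinates are bounded below by a fixed power of $V$. Now apply Poisson summation to \eqref{eq:E}, integrated against $b$.
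\end{proof}

\subsection{Reduction to a short sum}
Put $u^*=\bigl(n/(a_i^0h(a^0))\bigr)_i$. If $\sum a_iu_i^2\le L^2$, then
\begin{equation}\label{eq:quad}
\sum u_i\le hL-\frac h{2L}\sum a_i\Bigl(u_i-\frac L{a_ih}\Bigr)^2,
\end{equation}
with equality on the ellipsoid $\sum a_iu_i^2=L^2$. On $\cP$ we have $L/(a_ih)=u_i^*+O(1)$.

Fix $\delta_1>0$ so small that the region $|u-u^*|_\infty\le3\delta_1n$ satisfies $u_i\asymp n$ and $e^{\sum u_i/2}\ge V^{0.9}$. Then fix a small $\delta_2>0$, and finally choose $\ve_0$ small in terms of $\delta_1$ and $\delta_2$. We call $X$ \emph{inner} if $|2\log X_i-u_i^*|\le\delta_1n$ for all $i$. Put
\[
\chi^*=\sum_{X\text{ inner}}\chi_X,\qquad\psi^*=\sum_{V^{-\delta_2}\le\Nm H\le V^{\delta_2}}\psi_H,\qquad Q=V^{3\delta_2},
\]
with $H$ restricted as in Proposition \ref{prop:ms}. Define
\[
F(a,L):=\sum_{\xi\in K^\times}c_Q(\xi)\psi^*(\xi)\,\widehat{\chi^*W_{a,L}}(\xi),\qquad
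F^\flat:=\sum_{X\text{ inner}}\ \sum_{\Nm H>V^{\delta_2}}E_{X,H}.
\]

\begin{proposition}\label{prop:approx}
For some $c>0$ we have $\|E-F-F^\flat\|_\cP^2\ll V^{\beta-c}$. If $d\ge3$, then also $\|F^\flat\|_\cP^2\ll V^{\beta-c}$.
\end{proposition}
\begin{proof}
If $X$ is not inner and $E_{X,H}\ne0$, then $\Nm X\ll V^{1-c}$ by \eqref{eq:quad}. Note that $22/9<\beta$. So Proposition \ref{prop:ms} disposes of these $X$, of all $H$ with $\Nm H<V^{-\delta_2}$, and of $F^\flat$ when $d\ge3$.

For the remaining pairs we must replace $\cS$ by $\cS_Q$. We use the notation of the last proof. Here $\Nm T\ge V^{1/2}$, so $W_H^0$ is negligible. By \eqref{eq:nonstat} we may assume $H_i<X_i$ for all $i$, so that $\Nm X=\Nm H\,\Nm T$. Lemma \ref{lem:tail}, \eqref{eq:sample} and \eqref{eq:W1} give
\[
|\cS(W^1_H)-\cS_Q(W^1_H)|^2\lle\frac{\Nm X}Q\Bigl(1+\frac1{\Nm H}\Bigr)\|W_H^1\|_2^2
\lle\frac{(1+\Nm H)(\Nm H)^{1/d}}Q\,V^\beta\ll V^{\beta-\delta_2}.\qedhere
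\]
\end{proof}

\section{The oscillating terms}

\subsection{Stationary phase}
For $\xi\in K^\times$ put
\[
\Theta_\xi(a,L):=\min\Bigl\{\sum_i2|\xi_i|\cosh\frac{u_i}2\ \Big|\ u_i\ge0,\ \sum a_iu_i^2=L^2\Bigr\}.
\]
In the variables $u_i^2$, this is the minimum of a strictly convex function on a simplex. So the minimum is attained at a unique point $u(\xi)=u(\xi;a,L)$, and there is no other interior critical point. If $u(\xi)$ is interior, then
\begin{equation}\label{eq:crit}
|\xi_i|\sinh(u_i/2)=\Lambda_\xi\,a_iu_i/L,\qquad\Lambda_\xi:=\partial\Theta_\xi/\partial L .
\end{equation}

Let $\Xi$ be the set of $\xi\in K^\times/\{\pm1\}$ such that $\Nm\fr\le2Q$, $\psi^*(\xi)\ne0$ and $|u(\xi;a^0,n)-u^*|_\infty\le2\delta_1n$. In this region, \eqref{eq:crit} shows that $u(\xi)$ is a bi-Lipschitz function of the vector $(\log|\xi_i|)_i$ modulo $\R(1,\dots,1)$. So each $U$-orbit has $O(1)$ members with $u(\xi)$ in a given unit cube, and $\#\Xi\ll V^{8\delta_2}$.

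We need the dependence of $\Lambda_\xi$ on $(a,L)\in\cP$. Write
\[
\frac{a_i}{L^2}=\frac{a_i^0}{n^2}\Bigl(1+\frac{\alpha_i}n\Bigr),\qquad
u(\xi;a^0,n)=ns,\qquad u(\xi;a,L)=ns+y,\qquad
\mathcal K=\frac{L\Lambda_\xi(a,L)}{n\Lambda_\xi(a^0,n)} .
\]
Then $|\alpha_i|\le4$, and $s$ lies in a small cap of the ellipsoid $\sum a_i^0s_i^2=1$. Equation \eqref{eq:crit} and the constraint become
\[
e^{y_i/2}=\mathcal K\bigl(1+O(1/n)\bigr),\qquad\sum a_i^0(\alpha_is_i^2+2s_iy_i)=O(1/n),
\]
where the error terms are analytic in $s$, $\alpha$ and $y$. By the implicit function theorem, $y=O(1)$ and
\begin{equation}\label{eq:K}
\mathcal K=\mathcal K_n(s,\alpha)=e^{-\alpha\cdot\varpi(s)}+O(1/n),\qquad
\varpi(s)_i=\frac{a_i^0s_i^2}{4\,a^0\cdot s}.
\end{equation}
This holds with all derivatives, and $\mathcal K_n$ is holomorphic in $\alpha$ on any fixed polydisc when $n$ is large. The map $\varpi$ is an embedding of the cap, because $a_i^0s_i^2=\varpi_i/\sum_j\varpi_j$. Finally, for $\xi\in\Xi$, \eqref{eq:crit} gives
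\begin{equation}\label{eq:Lam}
V^{0.8/d}\ll\Lambda_\xi\asymp\bigl(|\Nm\xi|e^{\sum u_i/2}\bigr)^{1/d}\ll V^{1.1/d}.
\end{equation}

\begin{lemma}\label{lem:sp}
If $\delta_2$ is small, then on $\cP$
\[
F=\sum_{\xi\in\Xi}A_\xi\cos\Bigl(2\pi\Theta_\xi+\frac{(d-3)\pi}4\Bigr)+O(V^{\beta/2-c}).
\]
Here, with $u=u(\xi)$ and $t_i=2\cosh(u_i/2)$,
\[
A_\xi=\frac2{\pi\sqrt d}\,c_Q(\xi)\,\psi^*(\xi)\,\chi^*(t)\,|\Nm\xi|^{-\frac{d+1}{2d}}\,e^{\beta\sum u_i/4}\,I_\xi .
\]
The factor $I_\xi$ is bounded together with its derivatives in $L$, and $I_\xi=1+O\bigl((1+|u-u^*|)/n\bigr)$.
\end{lemma}
\begin{proof}
The transform $\widehat{\chi^*W_{a,L}}(\xi)$ is the sum, over all choices of signs, of
\[
\int_{\sum a_iu_i^2\le L^2}\chi^*\prod_i2\sinh^2\frac{u_i}2\cdot e\Bigl(-\sum_i\pm2|\xi_i|\cosh\frac{u_i}2\Bigr)du .
\]
Partition this smoothly into unit cubes. On each cube the phase is $p$ times a function with bounded derivatives and gradient $\gg1$, where $p\asymp\max|\xi_i|e^{u_i/2}\gg V^{0.8/d}$. So, up to negligible terms, only those boundary points contribute at which the gradient is normal to the ellipsoid. The normal $(a_iu_i)_i$ has positive entries of comparable size. Hence all signs must be equal, and the point is $u(\xi)$. In particular the terms with $\xi\notin\Xi$ are negligible.

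Near $u(\xi)$ write $u=u(\xi)+2v$. Put $M=e^{\sum u_i(\xi)/2}$ and $p=(|\Nm\xi|M)^{1/d}$. In the variable $v$ the amplitude at $0$ is $\chi^*M^2$, up to an exponentially small relative error. The Hessian of the phase on the boundary is definite and of size $p$, because the ellipsoid has curvature $O(1/n)$. So stationary phase applies, with an error smaller than $M^2p^{-(d+1)/2}$ by a factor $O(1/p)$.

To find the leading coefficient, we may ignore relative errors $O((1+|u(\xi)-u^*|)/n)$. By \eqref{eq:crit}, the phase for the plus signs is then $-\Theta_\xi-p\sum(e^{v_i}-1)$, and the domain is $\sum v_i\le0$. The normal direction contributes $(-2\pi ip\sqrt d)^{-1}$. Each of the $d-1$ tangential directions contributes $p^{-1/2}e(-1/8)$. The leading term is therefore
\[
\frac{\chi^*M^2p^{-(d+1)/2}}{2\pi\sqrt d}\,I_\xi\,e\Bigl(-\Theta_\xi-\frac{d-3}8\Bigr).
\]
Add the complex conjugate, and combine $\xi$ with $-\xi$. The total error is $\ll V^{\beta/2+C\delta_2-0.8/d}$.
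\end{proof}

For an integer $Y\ge1$, let $\Xi_Y$ be the set of $\xi\in\Xi$ with $\Nm\fr\le Y$, $|\Nm\xi|\le Y$ and $|u(\xi;a^0,n)-u^*|\le Y\sqrt n$. Let $F_Y$ be the part of the sum in Lemma \ref{lem:sp} with $\xi\in\Xi_Y$.

\begin{lemma}\label{lem:diag}
Fix $a$ and $Y$. As $n\to\infty$, uniformly for $L\in[n,n+1]$,
\[
\frac1{2\sigma_a^2}\sum_{\xi\in\Xi_Y}A_\xi^2\to v_Y,\qquad
\frac1{2\sigma_a^2}\sum_{\xi\in\Xi}A_\xi^2\to1,\qquad
\max_{\xi\in\Xi_Y}\frac{|A_\xi|}{\sigma_a}\to0 .
\]
Here $v_Y=v_Y(a)$ tends to $1$ as $Y\to\infty$.
\end{lemma}
\begin{proof}
Put $y_i=u_i(\xi)-L/(a_ih)$. By \eqref{eq:quad},
\[
e^{\beta\sum u_i/2}=e^{\beta hL/2}\exp\Bigl(-\frac{\beta h}{4L}\sum a_iy_i^2\Bigr).
\]
So the $U$-orbit of $\xi$ contributes $\ll\Nm\fr^{-3+\ve}|\Nm\xi|^{-1-1/d}\sigma_a^2$ to $\sum A_\xi^2$. This is summable over the orbits, and we may treat one orbit at a time.

In the range $|y|\ll\sqrt n$, replacing $\xi$ by $\eta\xi$ changes $y$ by $-2(\log|\eta_i|)_i+O(1)$, by \eqref{eq:crit}. The vectors $2(\log|\eta_i|)_i$ form a lattice in the hyperplane $\sum y_i=0$. Its covolume for $dy_1\cdots dy_{d-1}$ is $2^{d-1}R_K$. Also $c_Q(\eta\xi)\to c(\eta\xi)$, which is constant on the cosets of a subgroup of finite index. So the sum over the orbit is a Riemann sum for
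\[
\int_{\sum y_i=0}\exp\Bigl(-\frac{\beta h}{4L}\sum a_iy_i^2\Bigr)dy_1\cdots dy_{d-1}
=\Bigl(\frac{4\pi L}{\beta h}\Bigr)^{\frac{d-1}2}\frac1{h\sqrt{a_1\cdots a_d}} .
\]
Comparing with \eqref{eq:sigma} and \eqref{eq:series} gives the second limit. Truncating the series and the integral gives the first. The third follows from $A_\xi\ll_YV^{\beta/2}$.
\end{proof}

\subsection{Independence of the phases}
Write $|\xi|=(|\xi_i|)_i$. The phase $\Theta_\xi$ is homogeneous of degree one in $|\xi|$. We call a combination $f=\sum_{j=1}^k\pm\Theta_{\xi_j}$ \emph{trivial} if $\sum\pm|\xi_j|=0$ within each class of the $\xi_j$ modulo $\Q^\times$. A trivial combination vanishes identically.

\begin{proposition}\label{prop:indep}
Let $f=\sum_{j=1}^k\pm\Theta_{\xi_j}$ be nontrivial. Assume either that $k\le2$ and $\xi_j\in\Xi$, or that $k$ and $Y$ are fixed and $\xi_j\in\Xi_Y$. If $\delta_2$ is small, then
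\[
\int_{\mathcal A}\ \sup_{n\le y\le n+1}\Bigl|\int_n^ye(f(a,L))\,dL\Bigr|\,da\ll V^{-c_k},
\]
where $c_k>0$ does not depend on $\delta_2$.
\end{proposition}
\begin{proof}
We collect the terms for which the vectors $|\xi_j|$ are proportional; they have the same point $s$. By \eqref{eq:K},
\[
\frac{\partial f}{\partial L}=\frac nL\,\mu\bigl(\mathcal K_n(\cdot,\alpha)\bigr),\qquad\mu=\sum_lm_l\,\delta_{s_l}.
\]
Here the $s_l$ are at most $k$ distinct points of the cap, and $m_l$ is the sum of the numbers $\pm\Lambda_{\xi_j}(a^0,n)$ belonging to $s_l$.

$\bullet$ Separation: The vectors $|\xi|$ and $|\xi'|$ are proportional exactly when $(\xi/\xi')^2\in\Q$. Square roots of distinct squarefree integers are linearly independent over $\Q$. Since $f$ is nontrivial, some $m_l$ is therefore nonzero.

For $\xi,\xi'\in\Xi$, the number $(\xi/\xi')^2$ has denominator $V^{O(\delta_2)}$ and norm $V^{O(\delta_2)}$. If its conjugates are comparable in size, then its height is $V^{O(\delta_2)}$. By Liouville's inequality, two distinct conjugates then differ by $\gg V^{-C\delta_2}$. If it is rational and not $1$, it differs from $1$ by $\gg V^{-C\delta_2}$. For $\xi,\xi'\in\Xi_Y$ the corresponding heights are $O_Y(1)$, so only finitely many such ratios occur.

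Let $\varrho\le1$ be the least distance between the $s_l$, with $\varrho=1$ if there is only one point. With \eqref{eq:Lam} we get $\varrho\gg V^{-C\delta_2}/n$ and $\max|m_l|\gg V^{0.8/d-C\delta_2}$ in the first case. In the second case $\varrho\gg1/n$ and $\max|m_l|\gg V^{0.8/d}$. In both cases
\begin{equation}\label{eq:sep}
\varrho^{k-1}\max|m_l|\gg V^{0.7/d}.
\end{equation}

$\bullet$ Compactness: Use the first $d-1$ coordinates on the cap; as $\delta_1$ is small, we may let them range over a cube. Let $\|\mu\|$ be the maximum of $|\mu(p)|$ over the monomials $p$ of degree $<k$ in each variable. Newton interpolation in each variable gives $|\mu(g)|\ll\|\mu\|\,\|g\|_{C^{kd}}$, uniformly in the $s_l$. Testing $\mu$ on a product of linear functions which vanishes at all the $s_l$ but one gives $\|\mu\|\gg\varrho^{k-1}\max|m_l|$.

The function $g_n(\alpha)=\mu(\mathcal K_n(\cdot,\alpha))/\|\mu\|$ is thus holomorphic and uniformly bounded on any fixed polydisc. We claim that $\sup_{[-4,4]^d}|g_n|\gg1$ for large $n$. Otherwise this supremum tends to $0$ along a sequence with $n\to\infty$. Passing to a subsequence, $a^0$ converges and $\mu/\|\mu\|$ converges weakly to a distribution $\mu_\infty$ of finite order. It is nonzero, since $|\mu_\infty(p)|=1$ for some monomial $p$. By \eqref{eq:K}, $\mu_\infty(e^{-\alpha\cdot\varpi})=0$ for all $\alpha$. So $\mu_\infty$ kills all polynomials in $\varpi$. These are dense in $C^{kd}$, because $\varpi$ is an embedding. This contradiction proves the claim.

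$\bullet$ Integration by parts: We use the Cartan--Remez inequality (see \cite{Br}). It says that a holomorphic function which is $O(1)$ on a large polydisc, and has supremum $\gg1$ on $[-4,4]^d$, is smaller than $\epsilon$ only on a subset of $[-4,4]^d$ of measure $O(\epsilon^c)$. Put $M=V^{0.6/d}$. By \eqref{eq:sep}, the subset of $\cP$ where $|\partial_Lf|\le2M$ has measure $\ll V^{-0.1c/d}$. Remove it by a smooth cutoff in $\partial_Lf/M$, and integrate by parts once in $L$. Since $\partial_L^2f\ll V^{1.1/d}$, the remaining integral is $\ll M^{-1}+V^{1.1/d}M^{-2}\ll V^{-0.1/d}$.
\end{proof}

\subsection{Moments}
For each $a$ and $n$, we now define $F$, $F^\flat$ and $F_Y$ by means of one of the sets $\mathcal A$ containing $a$.

\begin{proposition}\label{prop:mom}
Let $d\ge2$. For almost every $a$, the following holds for all integers $Y,k\ge1$ and all $g\in C^1[0,1]$. As $n\to\infty$,
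\[
\int_n^{n+1}\Bigl(\frac{F-F_Y}{\sigma_a}\Bigr)^2dL\to1-v_Y,\qquad
\int_n^{n+1}g(L-n)\Bigl(\frac{F_Y}{\sigma_a}\Bigr)^kdL\to v_Y^{k/2}\,\mathbb E[\mathcal N^k]\int_0^1g ,
\]
where $\mathcal N$ is a standard normal variable.
\end{proposition}
\begin{proof}
Insert Lemma \ref{lem:sp} and expand into exponentials. The first integral gives $O(V^{16\delta_2})$ terms, whose amplitudes and their derivatives are $O(V^{C\delta_2})$. The second gives $O(n^C)$ terms with bounded amplitudes and derivatives. We choose $\delta_2$ small in terms of $c_2$. By Proposition \ref{prop:indep} and partial integration, the nontrivial combinations then contribute $O(V^{-c})$ in $L^1(\mathcal A)$. There are only $O(n^d)$ sets $\mathcal A$, and $V$ grows exponentially in $n$. By the Borel--Cantelli lemma, this contribution tends to $0$ for almost every $a$.

In the first integral the trivial combinations are the diagonal ones, and Lemma \ref{lem:diag} gives the limit.

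For the second integral, split $\Xi_Y$ into classes modulo $\Q^\times$. Each class has $O_Y(1)$ members, and their vectors $|\xi|$ are distinct positive integer multiples $j_\xi$ of one vector. Attach to the classes independent random variables $\phi$, uniform on $\R/\Z$. Replace $\Theta_\xi$ by $j_\xi\phi$ in $F_Y/\sigma_a$. For fixed $L$, the sum of the trivial terms is exactly the $k$-th moment of this random sum. By Lemma \ref{lem:diag}, it is a sum of independent centered variables, of uniformly vanishing size and of total variance $v_Y+o(1)$. Its moments therefore tend to those of $\sqrt{v_Y}\,\mathcal N$.
\end{proof}

\section{The prime geodesic theorem and applications}

\subsection{The size of the remainder}

\begin{theorem}\label{th:size}
Let $d\ge2$. For almost every $a$ and every $\ve>0$,
\[
\int_n^{n+1}E_a(L)^2\,dL\ll e^{(2\theta_d+\ve)hn},\qquad
\liminf_{n\to\infty}\int_n^{n+1}\Bigl(\frac{E_a(L)}{\sigma_a(L)}\Bigr)^2dL\ge1 .
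\]
\end{theorem}
\begin{proof}
Proposition \ref{prop:ms} gives $\|E\|_\cP^2\ll V^{\beta+C\ve_0}$, and $\ve_0$ is arbitrarily small. The upper bound follows from Chebyshev's inequality and the Borel--Cantelli lemma.

For the lower bound, fix $Y$ and $g\in C_c^\infty(0,1)$ with $0\le g\le1$. We first show that
\begin{equation}\label{eq:orth}
\int_{\mathcal A}\Bigl|\int_n^{n+1}g(L-n)\frac{F^\flat F_Y}{\sigma_a^2}\,dL\Bigr|\,da
\end{equation}
is negligible. It equals $V^{-\beta/2}\int_\cP bF^\flat$, where $b=\pm g(L-n)V^{\beta/2}F_Y/\sigma_a^2$ with a sign depending only on $a$. We have $b\lle1$, and we use this $b$ in the proof of Proposition \ref{prop:ms}.

For $\xi\in\Xi_Y$ we have $\partial_L\Theta_\xi\asymp V^{1/d}$, and the higher derivatives are $O(V^{1/d})$. The function $\hat G(a,r)$ is the integral of $b(a,L)$ against a function of $L$ whose $j$-th derivative is $\ll n^C(n+n|r|)^j$. By repeated integration by parts, $\hat G(a,r)$ is negligible for $|r|\le V^{1/d}/Z$. Let $X$ be inner. By \eqref{eq:nonstat}, $W_H$ is negligible unless $T_i\ge V^{1/d}/Z^2$ for all $i$. In that case $\Nm H\ll Z^{2d}$, and such $H$ do not occur in $F^\flat$. So \eqref{eq:orth} is negligible.

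Combine this with Propositions \ref{prop:approx} and \ref{prop:mom} and the Borel--Cantelli lemma. For almost every $a$ we obtain
\[
\liminf_{n\to\infty}\int_n^{n+1}g(L-n)\frac{E_aF_Y}{\sigma_a^2}\,dL\ge v_Y\int_0^1g-\sqrt{v_Y(1-v_Y)} .
\]
By Cauchy--Schwarz, the left side is at most $\sqrt{v_Y}\,\liminf\bigl(\int_n^{n+1}(E_a/\sigma_a)^2dL\bigr)^{1/2}$. Now let $Y\to\infty$ and $\int g\to1$ along a sequence.
\end{proof}

\subsection{The central limit theorem}

\begin{theorem}\label{th:clt}
Let $d\ge3$, and let $L$ be uniformly distributed in $[n,n+1]$. For almost every $a$, the variable $E_a(L)/\sigma_a(L)$ converges in distribution to $\mathcal N$ as $n\to\infty$, and its second moment tends to $1$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:approx} and the Borel--Cantelli lemma, $(E_a-F)/\sigma_a\to0$ in $L^2[n,n+1]$ for almost every $a$. By Proposition \ref{prop:mom}, the second moment of $(E_a-F_Y)/\sigma_a$ then tends to $1-v_Y$. The same proposition and the method of moments show that $F_Y/\sigma_a$ converges in distribution to $\sqrt{v_Y}\,\mathcal N$, and that its second moment tends to $v_Y$. Let $Y\to\infty$.
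\end{proof}

For $d=2$ the only missing step is a bound $o(\sigma_a)$ for $F^\flat$. The exponent $1/d-1/2$ in Proposition \ref{prop:ms} is then zero, and we get only $\|F^\flat\|_\cP\ll V^{\beta/2+\ve}$.

\subsection{Binary quadratic forms over totally real fields}
Assume now that $K$ has class number one. Let $\mathcal D_+$ be a set of representatives, modulo $U^2$, of the totally positive non-squares $\Delta\in\OO$ which are congruent to a square modulo $4$. Let $h_K(\Delta)$ be the number of $\mathrm{SL}(2,\OO)$-classes of primitive binary quadratic forms over $\OO$ of discriminant $\Delta$. To a solution of $x^2-\Delta y^2=4$ in $\OO$ attach the vector
\[
u=\Bigl(2\log\Bigl|\frac{x_i+y_i\sqrt{\Delta_i}}2\Bigr|\Bigr)_{1\le i\le d}.
\]
These vectors form a lattice in $\R^d$. Let $R(\Delta)$ be its covolume, and let $r_{\Delta,a}(L)$ be the number of its pairs $\pm u\ne0$ with $\sum a_iu_i^2\le L^2$.

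\begin{theorem}\label{th:forms}
We have
\[
\sum_{\Delta\in\mathcal D_+}h_K(\Delta)R(\Delta)\,r_{\Delta,a}(L)
=\int_{\substack{u_i>0\\ \sum a_iu_i^2\le L^2}}\prod_{i=1}^d\Bigl(2\sinh\frac{u_i}2\Bigr)^2du+E_a(L).
\]
For almost every $a$, the remainder has size $e^{(\theta_d+o(1))hL}$ in mean square. If $d\ge3$, it is asymptotically Gaussian with variance $\sigma_a(L)^2$.
\end{theorem}
\begin{proof}
Every type 1 hyperbolic element of $\mathrm{SL}(2,\OO)$ has the form
\[
\gamma=\begin{pmatrix}(x-By)/2&-Cy\\ Ay&(x+By)/2\end{pmatrix}.
\]
Here $[A,B,C]$ is a primitive form of some discriminant $\Delta\in\mathcal D_+$, and $x^2-\Delta y^2=4$ with $y\ne0$. The expression is unique up to changing the signs of both $y$ and the form. Conjugation of $\gamma$ corresponds to equivalence of forms. The centralizer of $\gamma$ consists of the matrices given by the same form and all solutions $(x,y)$, so $R(\gamma)=R(\Delta)$.

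Each pair $\pm u$ comes from four solutions $(x,y)$. One factor $2$ is removed by the sign change above, and the other by passing to $\Gamma_K$. So the left side equals $\Psi_a(L)$, and Theorems \ref{th:size} and \ref{th:clt} apply.
\end{proof}

\end{document}
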